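\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}

\title{Separation of variables for integrable hamiltonian systems near a
non-semisimple singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Vey's normal form theorem to equilibria with Jordan blocks of
any size. Near a cyclic singularity, a holomorphic integrable system
separates variables on plane curves. Generically these curves are
hyperelliptic, and they form a complete symplectic invariant.
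\end{abstract}

\section{Introduction and statement of the results}

Vey~\cite{vey} proved that a holomorphic integrable system is, near a
non-degenerate singular point, a function of its quadratic part in
suitable symplectic coordinates. The smooth version is due to
Eliasson~\cite{eliasson}, and V\~u Ng\d{o}c and Wacheux~\cite{vw} gave a
complete proof of it for focus-focus points. These theorems require
distinct eigenvalues. Yet a focus-focus point is typically born when
eigenvalues collide and a Jordan block appears.

Describing degenerate singularities and their symplectic invariants is a
standing problem of the subject~\cite[\S2]{bmmt}. Jordan blocks of size
two have been studied in detail. They give the hamiltonian Hopf
bifurcation~\cite{meer}, its hyperbolic analogue~\cite{kl} and the
parabolic points~\cite{bgk}. In these cases a symmetry leaves only one
degree of freedom; see also~\cite{kud}. For larger blocks the Birkhoff
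normalisation still converges, by Zung's theorem~\cite{zung}, which
extends work of Ito~\cite{ito}. But that normalisation only provides
invariance under the semisimple part, and leaves the reduced system
undetermined. In this article we give a normal form for blocks of every
size, in any number of degrees of freedom.

All objects are holomorphic unless otherwise stated. Let
$F=(f_1,\dots,f_n)$ be Poisson commuting functions on a symplectic
manifold $(M,\omega)$ of dimension $2n$, and let $m\in M$ satisfy
$F(m)=0$ and $dF(m)=0$. Suppose that the Hessians of the $f_p$ at $m$ are
linearly independent. Suppose also that the linearised hamiltonian vector
field $L$ of some linear combination of the $f_p$ is a cyclic matrix, that
is, has one Jordan block per eigenvalue.

The Hessians then span the centraliser of $L$ in $\mathfrak{sp}(T_mM)$,
which is the $n$-dimensional space of odd polynomials in $L$. Let $N$ be
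the generalised kernel of $L$. If $N\neq0$, then $\ker L$ is spanned by one
vector $v$, and up to a scalar there is exactly one linear combination $f$
of the $f_p$ whose Hessian has rank one.

\begin{defi}\label{defi:cyclic}
In this situation $m$ is a \textbf{cyclic singularity} if either $N=0$,
or $d^3f(v,w,w)\neq0$ for some $w\in L(N)$. Its \textbf{type} is
$(k_0,k_1,\dots,k_r)$, where $\dim N=2k_0$ and $k_i$ is the size of the
Jordan blocks of the $i$-th pair $\pm\alpha_i$ of non-zero eigenvalues.
\end{defi}

The third derivative makes sense because $v$ and $w$ lie in the kernel of
the Hessian of $f$. We have $\sum k_i=n$, and everything indexed by $0$ is
to be omitted when $k_0=0$. Non-degenerate points are those of type
$(0,1,\dots,1)$. For invertible $L$ nothing is assumed beyond the quadratic
terms. Recall that the matrices with a multiple eigenvalue form a
hypersurface of $\mathfrak{sp}(2n,\C)$, while the non-cyclic ones have
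codimension three.

We now describe the normal form. Let $\A_k=\C[\lambda]/(\lambda^k)$,
identified with the polynomials of degree $<k$, and let
$\langle x,\xi\rangle$ be the coefficient of $\lambda^{k-1}$ in $x\xi$. We
equip $X_k=\A_k\times\A_k$ with the forms $\theta=\langle\xi,dx\rangle$ and
$\omega=d\theta$. For $(x,\xi)\in X_k$ we define polynomials $Q,S,U,V$ by
\begin{equation}\label{equ:UV}
x\xi=Q+\lambda^kS\quad(\deg Q<k),\qquad U=\lambda^k-x,\qquad V=\xi-S.
\end{equation}
The \emph{divisor} of $(x,\xi)$ is the subscheme
$\{U(\lambda)=0,\ \mu=V(\lambda)\}$ of the $(\lambda,\mu)$-plane. It
consists of $k$ points $(\lambda_j,\mu_j)$, counted with multiplicity. We
put $X=X_{k_0}\times\dots\times X_{k_r}$.

\begin{defi}
Let $\Phi_i(\lambda,\mu;h)$, $0\le i\le r$, be germs of functions at
$0\in\C^2\times\C^n$. For $z\in X$ near $0$, let $\rho_i(z,h)\in\A_{k_i}$ be
the remainder of $\Phi_i(\lambda,V_i(\lambda);h)$ modulo $U_i$. We call
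$\Phi=(\Phi_i)$ a \textbf{spectral family} if $\rho(0,0)=0$ and
$\partial_h\rho(0,0)$ is invertible. We then define
$F_\Phi:(X,0)\to(\C^n,0)$ by $\rho(z,F_\Phi(z))=0$.
\end{defi}

Thus $F_\Phi(z)$ is the value of $h$ for which each curve
$C_i(h)=\{\Phi_i(\cdot\,;h)=0\}$ contains the $i$-th divisor of $z$. Every
$F_\Phi$ is an integrable system. Our main result is a converse.

\begin{theo}\label{theo:main}
Let $m$ be a cyclic singularity of $F$, of type $(k_0,\dots,k_r)$. There
are a spectral family $\Phi$ and a germ of symplectomorphism
$\Psi:(X,0)\to(M,m)$ such that
\[ F\circ\Psi=F_\Phi. \]
If $F_s$ is a family of integrable systems with $F_s=F$ at $s=0$, then
$\Phi$ and $\Psi$ extend holomorphically in $s$ so that
$F_s\circ\Psi_s=F_{\Phi_s}$.
\end{theo}

Geometrically, each level set of $F$ is an open part of a product of
Hilbert schemes of points on plane curves. The Hamilton--Jacobi equation is
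solved by a sum of functions of one variable,
$\sum_j\int^{\lambda_j}\mu\,d\lambda$. So near these singular points
integrability implies separability. The statement with parameters covers
bifurcations, and also singular points of positive rank after symplectic
reduction.

The systems $F_\Phi$ are classical. They express Jacobi's separation of
variables in the form given by Sklyanin~\cite{sklyanin}. The coordinates
$(U,V)$ and the link with Hilbert schemes appear
in~\cite{mumford,vanhaecke,hurtubise,gnr}, and Izosimov~\cite{izosimov}
relates singularities of Lax systems to those of their spectral curves. In
those works the curves are part of the data. Here they have to be
constructed from $F$.

The curves $C_i(0)$ are singular at the origin, and may even be
non-reduced. The generic case is that of double points. It always occurs
when $k_i=1$, and for the curve $C_0$ given by our proof. For each of the
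other curves it is the single condition $\partial_\mu^2\Phi_i(0)\neq0$.

\begin{theo}\label{theo:hyper}
If every $C_i(0)$ has multiplicity two at the origin, the curves in
Theorem~\ref{theo:main} can be chosen of the form
\begin{equation}\label{equ:hyper}
\mu^2=P_i(\lambda;h)=\lambda^{\nu_i}+\sum_{j=0}^{\nu_i-2}a_{ij}(h)\lambda^j,
\qquad \nu_0=2k_0+1,\quad\nu_i=2k_i\ \ (i\ge1).
\end{equation}
Here $a_{ij}(0)=0$, and the $n$ functions $a_{ij}$ with $j<k_i$ are local
coordinates on $\C^n$.
\end{theo}

We write $F_P$ for the system defined by~\eqref{equ:hyper}. This normal form
is unique up to a finite group.

\begin{theo}\label{theo:unique}
There is a germ of symplectomorphism $\Psi$ fixing $0$ with
$F_P\circ\Psi=F_{P'}$ if and only if, after renumbering,
$P_i'(\lambda;h)=\zeta_i^2P_i(\zeta_i\lambda;h)$ for some roots of unity
with $\zeta_i^{\nu_i+2}=1$.
\end{theo}

If we also allow diffeomorphisms of the target, the $a_{ij}$ with $j<k_i$
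become the coordinates. There remain $n-r$ arbitrary functions of $n$
variables, which are the symplectic moduli of the singular lagrangian
foliation. For a non-degenerate point $r=n$, and we recover Vey's theorem.
For $n=1$ these statements belong to the theory of isochore
deformations~\cite{cdv,garay}.

Real analytic systems are covered by complexification, in the following
sense.

\begin{prop}\label{prop:real}
Let $F$ and $F'$ be real analytic systems with cyclic singularities.
\begin{enumerate}
\item If $F\circ\Psi=F'$ for a germ of complex symplectomorphism $\Psi$ with
real linear part, the same holds for a real $\Psi$.
\item If $L$ is real and has no non-zero imaginary eigenvalue, then $\Psi$ in
Theorem~\ref{theo:main} can be chosen real. The real structure of $X$
conjugates the coefficients and exchanges the factors attached to conjugate
eigenvalues.
\end{enumerate}
\end{prop}

For imaginary eigenvalues our separating variables are complex. We make no
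claim in the $C^\infty$ category.

The proof of Theorem~\ref{theo:main} begins, as in~\cite{vw}, with a
Birkhoff-type normalisation, but only finitely many steps of it are needed.
The curves are then obtained by symplectic reduction of the level sets, away
from the singular point. The conjugacy is built along the hamiltonian flows
outside a set of codimension two, and Hartogs' theorem extends it.

\subsection{The formulation in terms of divisors}

\begin{prop}\label{prop:basic}
\begin{enumerate}
\item The map $(x,\xi)\mapsto(U,V)$ is an isomorphism onto the pairs with $U$
monic of degree $k$ and $\deg V<k$. The remainder of $\lambda^kV$ modulo $U$
is $Q$.
\item For $y\in\A_k$, $\langle\xi,y\rangle$ is the sum of the residues of
$yV\,d\lambda/U$ at the roots of $U$. Where these roots are simple,
$\theta=\sum_j\mu_j\,d\lambda_j$.
\item The components of $F_\Phi$ Poisson commute.
\item If the divisors of $z$ avoid the singular points of the curves
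$C_i(F_\Phi(z))$, then $F_\Phi$ is a submersion at $z$.
\end{enumerate}
\end{prop}

\begin{proof}
By~\eqref{equ:UV}, $\lambda^kV=U\xi+Q$. So $\xi$ and $Q$ are the quotient and
the remainder of a euclidean division, which gives 1. It follows that
$yV/U=y\xi/\lambda^k+O(\lambda^{-2})$ at infinity. This gives the residue
formula, and $y=dx=-dU$ gives the formula for $\theta$.

For 3 we may assume that all roots are simple. The $n$ points of the
divisors are then canonical pairs, and satisfy
$\Phi_i(\lambda_j,\mu_j;F_\Phi)=0$. Differentiating, we write each component
of $dF_\Phi$ as a combination of the $n$ forms
$\partial_\lambda\Phi_i\,d\lambda_j+\partial_\mu\Phi_i\,d\mu_j$. These forms are
pairwise orthogonal for the Poisson tensor.

For 4, the family of curves is trivial near its smooth points, so we can
transport the divisors holomorphically to the nearby curves. They remain of
the form $(U,\mu-V)$, since this means that $1,\lambda,\dots,\lambda^{k-1}$ is a
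basis of their algebra of functions, an open condition. We obtain a local
section of $F_\Phi$ through $z$.
\end{proof}

\section{Birkhoff-type normalisation for cyclic singularities}

\subsection{The model system}

From now until the end of Section~\ref{sec:principal} we write $k=k_0$. We
identify $\C^n$ with $\prod\A_{k_i}$, so that $h=(h_0,\dots,h_r)$ is a list of
polynomials. The model curves are
\[
\Phi_0^0=\mu^2-\lambda^{2k+1}-h_0(\lambda),\qquad
\Phi_i^0=\lambda^{k_i}\mu-h_i(\lambda)\quad(i\ge1).
\]
The corresponding system is the polynomial map
\[
F^0=(K,Q_1,\dots,Q_r),\qquad
K=\sum_{j<k}K_j\lambda^j=(V_0^2-\lambda^{2k+1})\bmod U_0 .
\]
Let $q=(q_p)$ be its quadratic part. In this section $x=\sum x_j\lambda^j$ and
$\xi=\sum\xi_j\lambda^j$ are the variables of the factor $X_{k_0}$. The
variables of the other factors are called \emph{outer}.

Since $\lambda^k\equiv x$ modulo $U_0$, the quadratic part of $K$ is
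$\xi^2-\lambda x^2\in\A_k$. The linearised flow of $H:=K_{k-1}$ is
\begin{equation}\label{equ:linear}
\dot x=2\xi,\qquad\dot\xi=2\lambda x,
\end{equation}
which is one nilpotent Jordan block. For $i\ge1$ and $b\in\A_{k_i}$, the
time-one flow of $\langle b,Q_i\rangle$ multiplies the two variables of
$X_{k_i}$ by $e^b$ and $e^{-b}$. Hence the linearisation of
$H+\sum\langle\alpha_i+\lambda,Q_i\rangle$ has the same Jordan form as $L$.

Similar elements of $\mathfrak{sp}(2n,\C)$ are symplectically
conjugate~\cite{williamson}. The $q_p$ are linearly independent, so they span
the centraliser. After linear changes at the source and the target, we may
therefore assume that $F$ is defined near $0\in X$ and has quadratic part $q$.

We give $x_j$ the weight $2k-2j$, $\xi_j$ the weight $2k+1-2j$, and every outer
variable the weight $k+\frac32$. Then $\omega$ and the coefficients of the $Q_i$
have weight $2k+3$, and $K_j$ has weight $4k+2-2j$. Let $w_p$ be the weight of
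the $p$-th component of $F^0$. A monomial of weight $w$ in the $p$-th component
of a map $X\to\C^n$ is said to have \emph{excess} $w-w_p$.

\subsection{The cohomological equation}

An $n$-tuple $R=(R_p)$ of polynomials is a \emph{cocycle} if
$\{q_p,R_{p'}\}=\{q_{p'},R_p\}$ for all $p,p'$. It is a \emph{coboundary} if
$R_p=\{q_p,g\}$ for some $g$. For $k\ge1$, let $c(R)$ be the coefficient of
$x_0^2x_{k-1}$ in the component of $R$ that corresponds to $K_0$.

\begin{lemm}\label{lemm:cocycle}
Let $k\ge1$, and let $R$ be a cocycle that is homogeneous of degree $d\ge3$ and
of excess $\delta\le0$. Then $R$ is a coboundary if and only if $c(R)=0$.
\end{lemm}

\begin{proof}
The quadratic part of $K_0$ is $\xi_0^2$. So the $K_0$-component of a coboundary
is divisible by $\xi_0$, and $c$ vanishes on coboundaries. On $\{\xi=0\}$ we have
$K=-\lambda x^2\bmod U_0$, whence $K_0=-x_0\langle x,x\rangle+O(4)$. Thus $c\neq0$
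on the cubic part of $F^0$, which is a cocycle of excess $0$. It is therefore
enough to show that all cocycles are coboundaries if $(d,\delta)\neq(3,0)$, and
that coboundaries have codimension at most one if $(d,\delta)=(3,0)$.

Let $\partial_1$ be the bracket with the quadratic part of $H$, and let $R_H$ be
the component of $R$ corresponding to $H$. It has weight at most $2k+4$. The
linear forms $u_j=\partial_1^jx_{k-1}$, $0\le j<2k$, are coordinates on $X_{k_0}$,
and $u_j$ has weight $j+2$. They span an irreducible $\mathfrak{sl}_2$-module with
raising operator $\partial_1$. Highest weights are non-negative, so:
\begin{itemize}
\item[($*$)] a non-zero polynomial of degree $e$ in the $u_j$ that is killed by
$\partial_1$ has weight at least $e(2k+3)/2$. For $e=1$ its weight is $2k+1$.
\end{itemize}
Note also that if $R_H=0$, then every $R_p$ is killed by $\partial_1$.

\paragraph{Outer variables.}
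The brackets with $J_i=\langle1,Q_i\rangle$ act diagonally on monomials and
commute with all the $\{q_p,\cdot\}$. So $R$ is a sum of cocycles that are joint
eigenvectors. If $\{J_i,R_p\}=\beta R_p$ for all $p$, with $\beta\neq0$, then
$R_p=\{q_p,R_{J_i}/\beta\}$. We may thus assume that all these eigenvalues
vanish. Then only even degrees in the outer variables occur, and we can treat
each such degree separately.

Outer degree at least $4$ gives weight at least $4k+6$, which exceeds every
$w_p$. Outer degree $2$ gives weight at least $2k+5$, so $R_H=0$. By ($*$), a
non-zero $R_p$ would then have weight at least $4k+4$, which again exceeds every
$w_p$. So we may assume that $R$ depends only on the $u_j$.

\paragraph{The component $R_H$.}
We send $u_{j_1}\cdots u_{j_d}$ to the symmetrisation of
$s_1^{j_1}\cdots s_d^{j_d}$. This identifies polynomials of degree $d$ with
symmetric polynomials modulo the ideal $I=(s_1^{2k},\dots,s_d^{2k})$. The weight
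is $2d$ plus the degree in $s$. Write $\pi_j=\sum_l s_l^j$. Then $\partial_1$
becomes multiplication by $\pi_1$.

For $k\ge2$, the bracket with the quadratic part of $K_{k-2}$ acts on linear
forms as a non-zero multiple of $\partial_1^3$. It therefore becomes a non-zero
multiple of multiplication by $\pi_3$. The cocycle condition gives
\[ T:=\pi_3R_H-\pi_1R'\in I, \]
where $R'$ is a non-zero multiple of the $K_{k-2}$-component of $R$. For $k=1$
this holds with $R'=0$.

The symmetric polynomial $T$ has degree $2k+7-2d+\delta$. If $d\ge4$ or
$\delta<-1$, this is less than $2k$, and $T=0$. If $(d,\delta)=(3,-1)$, then $T$ is
a multiple of $\pi_{2k}$, and evaluation at $(1,-1,0)$ gives $T=0$. If
$(d,\delta)=(3,0)$, then $T\equiv\kappa\pi_{2k+1}$ modulo $\pi_1$ for a constant
$\kappa$, and we impose the one linear condition $\kappa=0$.

In all cases $\pi_1$ divides $\pi_3R_H$. Since $d\ge3$, it does not divide
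$\pi_3$, so it divides $R_H$. After subtracting a coboundary we have $R_H=0$.

\paragraph{The other components.}
If $d\ge4$, they all vanish by ($*$). Let $d=3$. A non-zero component has weight
at least $3k+\frac92$. This excludes the components attached to the $Q_i$, and
finishes the case $k=1$. For $k\ge2$ it also excludes $R'$, whose weight is at most
$2k+6$. So every $R_p$ is killed by $\pi_1$ and $\pi_3$ modulo $I$, and has degree
at most $4k-4$ in $s$.

The coefficient of $(s_1s_2s_3)^{2k-1}$ in a product is a perfect pairing on
symmetric polynomials modulo $I$. If $R_p\neq0$, there is thus a symmetric $T'$ of
degree at least $2k+1$ with $R_pT'\notin I$. But the symmetric polynomials form the
ring $\C[\pi_1,\pi_2,\pi_3]$, and $\pi_{2k}\equiv2^{1-k}\pi_2^k$ modulo
$(\pi_1,\pi_3)$. Hence $T'\in(\pi_1,\pi_3,\pi_{2k})$, a contradiction.
\end{proof}

\begin{prop}\label{prop:birkhoff}
After a linear change at the target, and a change of coordinates that multiplies
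$\omega$ by a constant, all terms of $F-F^0$ have positive excess.
\end{prop}

\begin{proof}
If $k=0$, every term of degree at least $3$ has positive excess. Let $k\ge1$.
By~\eqref{equ:linear}, $\ker L$ is the $x_{k-1}$-axis and $L(N)=\{\xi_0=0\}$. The
function $f$ of Definition~\ref{defi:cyclic} is the $K_0$-component of $F$.

The cubic part of $F$ is a cocycle. By the lemma, the cubic terms of $f$ of negative
excess are divisible by $\xi_0$. Among the cubic monomials on $N$ that contain
$x_{k-1}$ and not $\xi_0$, only $x_0^2x_{k-1}$ has non-negative excess. So the
condition on $d^3f$ says that $c(F)\neq0$. Replacing $F(z)$ by
$\varepsilon^{-2}F(\varepsilon z)$, we arrange that $c(F)=c(F^0)$.

Suppose that $F-F^0$ has no term of excess $\le0$ in degrees less than $d$. Let $R$
be its part of degree $d$ and of a given excess $\delta\le0$. Consider the
corresponding part of the identity $\{f_p,f_{p'}\}=0$. Two terms of degrees less
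than $d$ can contribute only if both have excess $0$, and then they are terms of
$F^0$. Subtracting the same identity for $F^0$ shows that $R$ is a cocycle.

Since $c(R)=0$, we have $R_p=\{q_p,g\}$ with $g$ of degree $d$. Composition with the
time-one flow of $\pm g$ removes $R$, and otherwise changes only terms of degree
greater than $d$. The induction stops, because all terms of large degree have
positive excess.
\end{proof}

\section{The spectral curves of a deformation}

By a \emph{family} on a manifold $Y$ we mean a germ along $Y\times\{0\}$ of a
holomorphic map of $(y,t)$, where $t$ is a finite-dimensional parameter. Families can
be defined locally on $Y$ and glued, and the implicit function theorem applies to
them. In this section and in Lemma~\ref{lemm:extension}, $F^t$ is a family of
integrable systems on the whole of $X$ that equals the model $F^0$ at $t=0$. The
variables of $X_{k_i}$ are now written $(x_i,\xi_i)$.

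\subsection{Construction of the curves}

Let $B\subset\C^n$ be the set where $h_0$ lies in a small ball around $0$, chosen so
that all roots of $P_h=\lambda^{2k+1}+h_0$ satisfy $|\lambda|<1/2$. Near $\lambda=1$
and $\lambda=3$ we fix the branches of $\sqrt{P_h}$ that are positive there for
$h_0=0$. We define submanifolds of $(F^0)^{-1}(B)$ as follows.
\begin{itemize}
\item The \emph{section} $\Sigma$ is given by $U_j=(\lambda-1)^{k_j}$ for all $j$,
and $V_0\equiv\sqrt{P_h}$ modulo $U_0$.
\item For $i\ge1$, the \emph{slice} $S_i$ is obtained by replacing the condition on
the $i$-th factor with $U_i=(\lambda-\ell)D_i$, where $D_i=(\lambda-1)^{k_i-1}$ and
$\ell\in\C$ is free. Thus $\Sigma=S_i\cap\{\ell=1\}$.
\item The slice $S_0$ is obtained by replacing the conditions on the factor $X_{k_0}$
with $U_0=(\lambda-\ell)D_0$ and $V_0\equiv\sqrt{P_h}$ modulo $D_0$, where
$D_0=(\lambda-3)^{k-1}$ and $|\ell|<2$.
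\end{itemize}
On $S_i$ we put $\eta=V_i(\ell)$. Let $\CC_i\subset\C^2\times B$ be the hypersurface
$\Phi_i^0=0$, restricted to $|\lambda|<2$ when $i=0$.

\begin{lemm}\label{lemm:slice}
The submanifold $\Sigma$ is lagrangian, and $F^0$ maps it isomorphically onto $B$. On
$S_i$ we have $\theta=\eta\,d\ell$, and $(\ell,\eta,F^0)$ is an isomorphism from $S_i$
onto $\CC_i$.
\end{lemm}

\begin{proof}
All the $x_j$ are constant on $\Sigma$. For $j\ge1$ they are invertible in $\A_{k_j}$,
so $\xi_j=h_j/x_j$, while $V_0$ is determined by $h_0$. This proves the first claim. On
$S_i$ we have $dx_i=D_i\,d\ell$, and the residue formula gives $\theta=\eta\,d\ell$.

It remains to recover $V_i$ from a point $(\ell,\eta,h)\in\CC_i$. For $i=0$ this is the
Chinese remainder theorem. For $i\ge1$ write $V_i=\eta+(\lambda-\ell)W$. The condition
$\lambda^{k_i}V_i\equiv h_i$ modulo $U_i$ becomes
\[
\lambda^{k_i}W+\frac{\lambda^{k_i}\eta-h_i(\lambda)}{\lambda-\ell}\equiv0\pmod{D_i}.
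\]
It has a unique solution $W$ of degree less than $k_i-1$, because $D_i(0)\neq0$.
\end{proof}

The equation $\Phi_i^0=0$ expresses the constant coefficient $h_{i,0}$ of $h_i$ in terms
of $\lambda$, $\mu$ and the other coordinates $\hat h$ of $h$. By the lemma, the family
$\iota_i^t=(\ell,\eta,F^t)$ maps $S_i$ isomorphically onto a graph
$h_{i,0}=\psi_i^t(\lambda,\mu,\hat h)$. We define
\[ \Phi_i^t=\psi_i^t(\lambda,\mu,\hat h)-h_{i,0}. \]
This is a family on a neighbourhood of $\CC_i$. Its zero curve $C_i^t(h)$ is the
symplectic reduction of the level set $F^t=h$ along the coisotropic submanifold $S_i$.

Let $X'$ be the set of $z\in(F^0)^{-1}(B)$ for which all roots of $U_0$ satisfy
$|\lambda|<2$. It is an open neighbourhood of $0$ containing $\Sigma$ and
$S_1,\dots,S_r$. The remainder of a function modulo $U_i$ depends only on its germs at
the roots of $U_i$. So the remainder $\rho^t$ of $\Phi^t$ is defined near the graph of
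$F^0$ over $X'$, and $\rho^0=F^0-h$. Solving $\rho^t=0$ gives a family
\[ G^t=F_{\Phi^t} \]
of integrable systems on $X'$, with $G^0=F^0$. We shall conjugate $G^t$ to $F^t$.

\subsection{Comparison of the action integrals}

Let $\Omega\subset X'$ be the open set where $x_i$ belongs to the group of units
$\A_{k_i}^\times$ for all $i\ge1$, and where the divisor $(U_0,V_0)$ avoids the singular
points of its curve $\mu^2=P_h$. For $i\ge1$, let $Y_i$ be defined by the same conditions
on the factors $j\neq i$, together with
\[ x_i\in\lambda\A_{k_i}^\times,\qquad\xi_i\in\A_{k_i}^\times . \]

\begin{lemm}\label{lemm:omega}
The map $F^0$ is a submersion at the points of $\Omega$ and of the $Y_i$. Its fibres in
$\Omega$ are connected and meet $\Sigma$. Its fibres in $Y_i$ are connected and meet $S_i$.
The complement of $\Omega\cup Y_1\cup\dots\cup Y_r$ in $X'$ lies in an analytic set $Z$ of
codimension at least two.
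\end{lemm}

\begin{proof}
We argue factor by factor. For $i\ge1$, the map $Q_i$ is a submersion wherever $x_i$ or
$\xi_i$ is a unit. The fibres in question are orbits of the connected group
$\A_{k_i}^\times$. In the case of $Y_i$, the orbit contains a point with
$x_i=\lambda^{k_i}-\lambda D_i$, which is the value on $S_i$ at $\ell=0$.

For the factor $X_{k_0}$, submersivity is Proposition~\ref{prop:basic}. Since $P_h$ has odd
degree, the two sheets of $\mu^2=P_h$ are exchanged along $|\lambda|=1$. So the smooth part
of this curve over $|\lambda|<2$ is connected. The fibre is the complement, in its $k$-th
symmetric power, of the divisors that contain a fibre of $\lambda$. These form a proper
analytic subset, so the fibre is connected.

Suppose the divisor $(U_0,V_0)$ meets a singular point. Then $U_0$ and $V_0$ have a common
root, and $P_h$ has a multiple root. The first condition defines an irreducible
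hypersurface. The second does not hold on all of it: take $P_h$ square-free, $U_0$ dividing
$P_h$, and $V_0=0$. So these points have codimension at least two. At any other point of the
complement, two independent linear forms among the $x_i(0)$, $\xi_i(0)$ and $x_i'(0)$ vanish.
\end{proof}

Let $c$ be a loop in a fibre $F^0=h$, along which $F^0$ is a submersion. It can be deformed
into the nearby fibres of $F^t$. These are lagrangian, so integrating $\theta$ defines a germ
$A_c$ of function at $(h,0)$. This germ depends only on the rational homology class of $c$ in
the regular part of the fibre. If $c\subset X'$, the system $G^t$ defines a germ $A'_c$ in the
same way.

\begin{lemm}\label{lemm:action}
If $c\subset\Omega$, then $A_c=A_c'$.
\end{lemm}

\begin{proof}
By analytic continuation we may move $h$ slightly, and assume that $P_h$ is square-free. We
may also assume that the $U_i$ have simple roots along $c$. The points of the $i$-th divisor
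then trace a $1$-cycle $\gamma_i$ on $C_i^0(h)$. It lies in $|\lambda|<2$ for $i=0$, and in
$\lambda\neq0$ for $i\ge1$. Since $\theta=\sum\mu_jd\lambda_j$,
\[ A_c'=\sum_i\int_{\gamma_i}\mu\,d\lambda, \]
where $\gamma_i$ is deformed into the curves $C_i^t$. Put $c_i=(\iota_i^0)^{-1}(\gamma_i)$. By
Lemma~\ref{lemm:slice} and the definition of $C_i^t$, the $i$-th term equals $A_{c_i}$. It
remains to show that $c$ is rationally homologous to $\sum c_i$ in
\[ K^{-1}(h_0)\times\prod_{i\ge1}\A_{k_i}^\times, \]
which lies in the regular part of the fibre of $F^0$ in $X$.

The group $H_1(\A_{k_i}^\times)$ is detected by the winding number of
$x_i(0)=\pm\prod_j\lambda_j$. For both cycles this is the winding number of $\lambda$ along
$\gamma_i$.

The Abel map identifies $K^{-1}(h_0)$ with $\mathcal J\setminus\Theta$, where $\mathcal J$ is the
Jacobian of the completed curve $\mu^2=P_h$ and $\Theta$ is a theta
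divisor~\cite[Ch.~IIIa]{mumford}. As $\Theta$ is irreducible, there is an exact sequence
\[
H_2(\mathcal J;\Q)\to\Q\to H_1(\mathcal J\setminus\Theta;\Q)\to H_1(\mathcal J;\Q).
\]
The first arrow is the intersection with $\Theta$, which is non-zero because $\Theta$ is ample.
So the last arrow is injective. Both cycles are mapped to the class of $\gamma_0$ in
$H_1(\mathcal J)$, which completes the proof.
\end{proof}

\section{The two principal lemmas}\label{sec:principal}

\subsection{Extension lemma}

\begin{lemm}\label{lemm:extension}
There is a symplectomorphism $\Psi^t(z)$, holomorphic near $(z,t)=(0,0)$, such that $\Psi^0=\id$
and $F^t\circ\Psi^t=G^t$.
\end{lemm}

\begin{proof}
We drop $t$ from the notation. For $b\in\C^n$, let $\varphi_F^b$ and $\varphi_G^b$ be the joint
hamiltonian flows of $F$ and $G$.

\paragraph{Definition on $\Omega$.}
Near $\Sigma$, let $\tau=(\tau_p)$ be the time needed to reach a point from $\Sigma$ by the flow
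of $F$. Since $\Sigma$ is a lagrangian section, $\omega=\sum dF_p\wedge d\tau_p$. Time functions
exist near every regular point, and two choices differ by a function of $(F,t)$. So $\tau$ can be
continued along any path that starts on $\Sigma$ and stays in a fibre of $F^0|_\Omega$. Along a loop
$c$, the function $\tau_p$ increases by $(\partial A_c/\partial h_p)(F,t)$. We define $\tau'$ in the
same way for $G$.

For $z\in\Omega$, we choose such a path ending at $z$ and define $\Psi$ near $z$ by
\[ F\circ\Psi=G,\qquad\tau\circ\Psi=\tau'. \]
By Lemma~\ref{lemm:action}, the result does not depend on the path. We obtain a family of
symplectomorphisms on $\Omega$, equal to the identity at $t=0$. For small $b$ it satisfies
\begin{equation}\label{equ:flows}
\Psi\circ\varphi_G^b=\varphi_F^b\circ\Psi .
\end{equation}

\paragraph{Restriction to a slice.}
Let $i\ge1$. On $S_i$ the number $\ell$ is a root of $U_i$, so $\Phi_i^t(\ell,\eta;G)=0$. We can
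therefore define a family $\chi:S_i\to S_i$ by $\iota_i\circ\chi=(\ell,\eta,G)$. It is the identity
at $t=0$, and $F\circ\chi=G$. It preserves $\ell$ and $\eta$, hence also $\omega|_{S_i}$ and $\Sigma$.

We claim that $\Psi=\chi$ on $S_i\cap\Omega=\{\ell\neq0\}$. On this set $(\ell,G)$ are coordinates,
and we continue $\tau$ and $\tau'$ along paths in $\ell\in\C^*$ starting from $1$. The equality
$\chi^*\omega=\omega$ on $S_i$ reads
\[ \sum_p dG_p\wedge d(\tau_p\circ\chi-\tau'_p)=0. \]
Contracting with $\partial/\partial\ell$ shows that $\tau\circ\chi-\tau'$ does not depend on $\ell$. It
vanishes at $\ell=1$, which proves the claim. The map $\chi$ is holomorphic at $\ell=0$ too, and we use
this to extend $\Psi$.

\paragraph{Extension to $Y_i$.}
Let $z\in S_i\cap Y_i$, so that $\ell=0$. The orbit of $F^0$ through $z$ is transverse to $S_i$. This
is clear in the factors $j\neq i$. In the $i$-th factor, $S_i$ contains all the $\xi_i$-directions and
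the $x_i$-direction $D_i$. The flows supply the $x_i$-directions in $\lambda\A_{k_i}$, and $D_i(0)\neq0$.

Hence every point $w$ near $z$ can be written $w=\varphi_G^{b}(y)$, where $b$ is small, $y\in S_i$, and
both depend holomorphically on $(w,t)$. By~\eqref{equ:flows} and the claim, the map
$w\mapsto\varphi_F^{b}(\chi(y))$ agrees with $\Psi$ on $\Omega$. So $\Psi$ extends to a neighbourhood
of $z$.

By~\eqref{equ:flows}, the set of points of $Y_i$ near which $\Psi$ extends is invariant under the local
flows of $F^0$. By Lemma~\ref{lemm:omega} it is all of $Y_i$. The local extensions agree with each other
because $\Omega$ is dense.

\paragraph{Extension to the origin.}
Now $\Psi$ is a family on $X'\setminus Z$. Choose linear coordinates $z=(z',z'')\in\C^2\times\C^{2n-2}$
such that, near $0$, the plane $z''=0$ meets $Z$ at most at $0$. For $0<\varepsilon'\ll\varepsilon\ll1$,
the map $\Psi$ is holomorphic on
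\[ \{\varepsilon<|z'|<2\varepsilon,\ |z''|<\varepsilon',\ |t|<\varepsilon'\}. \]
By Hartogs' theorem it extends to $|z'|<2\varepsilon$. The extension is the identity at $t=0$. After
shrinking $\varepsilon'$, the identities $\Psi^*\omega=\omega$ and $F\circ\Psi=G$ hold on this set by
analytic continuation.
\end{proof}

\subsection{A Darboux lemma for singular lagrangian foliations}

The next lemma is a standard application of Moser's path method. It lets us change the curves by maps that
depend on $h$.

\begin{lemm}\label{lemm:darboux}
Let $F$ be a germ of integrable system at $0\in X$, generically a submersion, with $dF(0)=0$. Let
$\omega_1=\omega+d\beta$, where $\beta=\sum\sigma_p\,df_p$ for some functions $\sigma_p$. There is a germ of
diffeomorphism $\phi$ of $(X,0)$ with $F\circ\phi=F$ and $\phi^*\omega_1=\omega$.
\end{lemm}

\begin{proof}
The forms $\omega_s=\omega+s\,d\beta$ all agree at $0$, so they are symplectic near $0$. The regular fibres
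of $F$ are lagrangian for each of them. The vector field defined by $\imath_{W_s}\omega_s=-\beta$ is a
combination of the $\omega_s$-hamiltonian fields of the $f_p$. It therefore preserves $F$ and vanishes at
$0$. We take for $\phi$ its flow from $s=0$ to $s=1$.
\end{proof}

\section{Proof of the main theorems}

\subsection{Separation of variables}

The proof of Theorem~\ref{theo:main} follows the scheme
\[
F\xrightarrow{\text{Prop.~\ref{prop:birkhoff}}}F^0+\text{positive excess}
\xrightarrow{\text{scaling}}F^t
\xrightarrow{\text{Lemma~\ref{lemm:extension}}}F_{\Phi^t}.
\]
The conclusion is not affected by a linear change of $h$. Nor is it affected by multiplying $\omega$ by a
constant, since multiplying $\xi$ by a constant does the same to $\theta$ and to $\mu$. So we may assume that
$F$ is as in Proposition~\ref{prop:birkhoff}.

Let $\Lambda_t$ multiply each variable of weight $w$ by $t^{2w}$, and put
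\[ F_p^t=t^{-2w_p}f_p\circ\Lambda_t. \]
This is a family of integrable systems on all of $X$, equal to $F^0$ at $t=0$. If parameters are present, we
use $F_{t^es}$ in place of $F$, with $e>2\max w_p$, and regard $(t,s)$ as the parameter.
Lemma~\ref{lemm:extension} gives $F^t\circ\Psi^t=F_{\Phi^t}$ near $(z,t)=(0,0)$. Fix a small $t\neq0$. It
suffices to prove the theorem for $F^t$.

The singular point of $F_{\Phi^t}$ is $z_t=(\Psi^t)^{-1}(0)$, and we must move it to $0$. Factor each $U_i$
at $z_t$ into powers of distinct linear polynomials. By the Chinese remainder theorem and the residue formula
for $\theta$, a neighbourhood of $z_t$ is a symplectic product, with one factor for each distinct root of each
$U_i$. The equations $\rho=0$ split accordingly. Since $dF_{\Phi^t}(z_t)=0$, we have $\partial_z\rho=0$ at
$(z_t,0)$, and
\begin{equation}\label{equ:hessian}
\partial_h\rho\cdot d^2F_{\Phi^t}=-\partial_z^2\rho .
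\end{equation}
So $L$ preserves the tangent space of each factor. As $L$ is cyclic, different factors have disjoint spectra.
Each of these spectra is symmetric about $0$. The number of factors is therefore at most the number of
polynomials $U_i$, and each $U_i$ has a single root $\lambda_i^*$.

Let $V_i^*$ be the value of $V_i$ at $z_t$. The maps
$(\lambda,\mu)\mapsto(\lambda-\lambda_i^*,\mu-V_i^*(\lambda))$ induce a symplectomorphism of $X$ sending $z_t$
to $0$. They turn $\Phi^t$ into a spectral family. This proves Theorem~\ref{theo:main}. Note that
$\partial_\mu^2\Phi_0(0)\neq0$, because $\Phi_0^t$ is close to $\Phi_0^0$. \qed

\subsection{The hyperelliptic normal form}

We prove Theorem~\ref{theo:hyper} one curve at a time, and omit the index $i$. Let $I=(\lambda^k,\mu)$. Since
$\rho(0,0)=0$, we can write $\Phi(\lambda,\mu;0)=\lambda^ka(\lambda)+\mu b(\lambda)+O(\mu^2)$. The linear part of
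$\rho(\cdot,0)$ is $ax+b\xi\in\A_k$, and it vanishes. Hence $\Phi(\cdot\,;0)\in I^2$.

Consider changes of variables of the form
\begin{equation}\label{equ:change}
(\lambda,\mu)\mapsto\Bigl(g(\lambda;h),\ \frac{\mu-v(\lambda;h)}{\partial_\lambda g(\lambda;h)}\Bigr),
\qquad g(0;0)=0,\quad v(\cdot\,;0)\in(\lambda^k).
\end{equation}
We claim that they do not change the symplectic class of $F_\Phi$. At $h=0$ such a map preserves $I$. Since
$\Phi(\cdot\,;0)\in I^2$, its dependence on $h$ does not affect $\partial_h\Phi$ modulo $I$. So the transformed
curves form a spectral family $\tilde\Phi$.

For fixed $h$, the map~\eqref{equ:change} acts on divisors by a local biholomorphism $T_h$ of $X$, which changes
$\theta$ by an exact form. Put $T(z)=T_{F_\Phi(z)}(z)$. This is a local biholomorphism because $dF_\Phi(0)=0$. It
satisfies $F_{\tilde\Phi}\circ T=F_\Phi$. Moreover $T^*\theta-\theta$ is the sum of an exact form and a combination
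of the components of $dF_\Phi$. Lemma~\ref{lemm:darboux} now proves the claim.

If $k\ge2$, the multiplicity hypothesis says that $\partial_\mu^2\Phi(0)\neq0$. If $k=1$, we arrange this by a
linear symplectic change of the plane $X_1$. By Weierstrass preparation, the curve is $(\mu-v)^2=\tilde P$, with
$v(\cdot\,;0)\in(\lambda^k)$ and $\tilde P(\lambda;0)=\lambda^{2k}\Delta(\lambda)$. By the claim we may take $v=0$.

By~\eqref{equ:hessian}, the Hessians on this factor are those of the functions
$\langle b,\xi^2-\Delta x^2\rangle$, $b\in\A_k$. The square of the corresponding linear vector field is
multiplication by $4b^2\Delta$. So the eigenvalues of $L$ on this factor are non-zero exactly when $\Delta(0)\neq0$.

Suppose that $\Delta(0)=0$. If $k\ge2$, the existence of a Jordan block of size $2k$ forces $\Delta'(0)\neq0$. If
$k=1$, then $F_\Phi=O(x^3)$ on the $x$-axis. The equation $\tilde P(x;F_\Phi)=0$ shows that the function $f$ of
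Definition~\ref{defi:cyclic} is there a multiple of $\Delta'(0)x^3+O(x^4)$. So again $\Delta'(0)\neq0$. In all cases
$\tilde P(\cdot\,;0)$ vanishes to the order $\nu$ given in~\eqref{equ:hyper}.

We conclude with the versality theorem for quadratic differentials~\cite{hm,kostov}. It states that if
$\tilde P(\cdot\,;0)$ vanishes to order $\nu$, there is a holomorphic family of local coordinates $g(\cdot\,;h)$,
with $g(0;0)=0$, such that
\[
\tilde P\,d\lambda^2=\Bigl(g^\nu+\sum_{j\le\nu-2}a_j(h)g^j\Bigr)dg^2,\qquad a_j(0)=0 .
\]
We apply~\eqref{equ:change} with this $g$ and $v=0$. The last assertion of the theorem is the invertibility of
$\partial_h\rho$. \qed

\subsection{Uniqueness}

We prove Theorem~\ref{theo:unique}. The condition is sufficient, since
$(\lambda,\mu)\mapsto(\zeta\lambda,\mu/\zeta)$ induces a symplectomorphism of $X_k$. Conversely, assume that
$F_P\circ\Psi=F_{P'}$.

\paragraph{Recovering the curves.}
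Say that a point of the zero fibre is \emph{marked by $i$} if all the $U_j$ have simple roots, and $U_i$ is the only
one that vanishes at $0$. Such points exist arbitrarily near the origin, by quasi-homogeneity of the curves
$\mu^2=\lambda^{\nu_j}$. Let $z$ be marked by $i$ for $F_{P'}$.

Near $z$, the $n-1$ smooth points of the divisors are determined by $h$ and their abscissae. So a neighbourhood of $z$
is a product $\Gamma_i'\times(\C^{n-1},0)$, where $\Gamma_i'$ is the germ of the smooth hypersurface
$\mu^2=P_i'(\lambda;h)$. In this product $F_{P'}=h$, and $\theta=\mu\,d\lambda$ modulo exact forms and combinations of
the $dh_p$. The critical points of the zero fibre form the local orbit $\{0\}\times\C^{n-1}$. The image of $dF_{P'}(z)$
is $\ker da'_{i0}(0)$.

The map $\Psi$ sends this orbit to an $(n-1)$-dimensional local orbit $O$ of critical points in $F_P^{-1}(0)$. Moving
$z$ slightly, we may assume that the multiplicity $l_j$ of the root $0$ of $U_j$, and those of the other roots, are
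constant on $O$. The top coefficient of $\rho_j(\cdot,0)$ is
\[ \sum_{U_j(\lambda)=0}\frac{V_j(\lambda)^2-\lambda^{\nu_j}}{U_j'(\lambda)} \]
where the roots are simple. Its hamiltonian flow satisfies $\dot U_j=-2V_j$ there, hence everywhere. This flow is
tangent to $O$, so $\lambda^{l_j}$ divides $V_j$ on $O$.

A point of $O$ is thus determined, up to finitely many choices, by the non-zero roots of the $U_j$. There must be at
least $n-1$ of them, counted without multiplicity in each $U_j$. Also $\sum l_j\ge1$, by Proposition~\ref{prop:basic}.
Hence $\Psi(z)$ is marked by some index $j$.

Restrict $\Psi$ to $\Gamma_i'\times\{0\}$ and project to $\Gamma_j$. Since $\Psi$ matches the orbits, this gives an
isomorphism $g:\Gamma_i'\to\Gamma_j$ preserving $h$. It preserves $\mu\,d\lambda$ modulo exact forms and the $dh_p$. In
particular $\nu_i'=\nu_j$. We also have $\ker da_{j0}(0)=\ker da_{i0}'(0)$, so $i\mapsto j$ is injective. It is bijective
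because both types add up to $n$.

We now drop the indices, and write $\Phi=\mu^2-P$, $\Phi'=\mu^2-P'$ and $\Phi_*=\mu^2-\lambda^\nu$. Extend $g$ to a family
$g_h$ of maps of the plane. They are local isomorphisms, because $T_0\Gamma'$ contains $\C^2\times\{0\}$. For fixed $h$,
the form $g_h^*(\mu\,d\lambda)-\mu\,d\lambda$ is an exact form plus $\Phi'\beta$, where the $1$-form $\beta$ is holomorphic
in $h$. The form $d(\Phi'\beta)$ vanishes at the origin when $h=0$. Moser's method with the primitive $\Phi'\beta$ uses a
vector field that vanishes on the curve. So we may assume that every $g_h$ preserves area.

\paragraph{Recovering the coefficients.}
If $\nu=2$, the integral of $\mu\,d\lambda$ over the vanishing cycle is a constant multiple of $a_0(h)$. So $a_0'=\pm a_0$,
as required.

Let $\nu\ge3$. We have $\Phi_*\circ g_0=\text{unit}\cdot\Phi_*$. So the linear part of $g_0$ is triangular, with diagonal
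$(\zeta,\zeta^{-1})$, and the second component of $g_0(\lambda,0)$ is $O(\lambda^{\nu/2})$. Comparing the lowest terms for
the weights $(2,\nu)$ gives $\zeta^{\nu+2}=1$. Using the symmetry in the statement, we reduce to $\zeta=1$. We must then
show that $P=P'$, and we may work with formal series.

If a hamiltonian vector field $X_E$ is tangent to the reduced curve $\Phi_*=0$, then $E$ is constant on each branch. So
$E=b\Phi_*$ up to a constant. In that case $X_{b\Phi'}$ extends $X_E$ to a field tangent to all the curves $\Phi'=0$. The
unipotent map $g_0$ is the formal exponential of such an $X_E$. After composing with $\exp(-X_{b\Phi'})$, we have $g_0=\id$.

Suppose that $g\equiv\id$ and $P\equiv P'$ modulo $(h)^e$. Then $g\equiv\id+X_E$ modulo $(h)^{e+1}$, with $E$ homogeneous of
degree $e$ in $h$. The relation $\Phi\circ g=\text{unit}\cdot\Phi'$ gives
\[ P'-P+X_E\Phi_*\in(\Phi_*)+(h)^{e+1}. \]
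Both $\Phi_*$ and $X_E\Phi_*$ lie in $(\mu,\lambda^{\nu-1})$, while $P'-P$ has degree at most $\nu-2$ in $\lambda$. So
$P\equiv P'$ modulo $(h)^{e+1}$, and $X_E$ is tangent to $\Phi_*=0$. We remove $X_E$ as before. By induction $P=P'$. \qed

\subsection{Real systems}

We finally prove Proposition~\ref{prop:real}. For part 2, Williamson's classification~\cite{williamson} shows that the linear
normalisation can be made real, after changing the sign of $H$ if necessary. The equations of Proposition~\ref{prop:birkhoff}
are linear, so they have real solutions. The sets $B$ and $\Sigma$ and the collection of slices are invariant under
conjugation, and they determine $\Phi^t$ and $\Psi^t$. It remains to take $t$ real.

For part 1, the symplectomorphism $T=\Psi^{-1}\circ\overline\Psi$ preserves $F'$ and is tangent to the identity. So
$T=\exp X_E$ for a unique formal series $E=O(3)$, which commutes with $F'$. Since $\overline T=T^{-1}$, we have
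$\overline E=-E$. If $E$ converges, then $\Psi\circ\exp(X_E/2)$ is the required real map.

The critical set of $F'$ has codimension at least two. Indeed, this holds for the model by Lemma~\ref{lemm:omega}, and for the
rescaled system by semicontinuity. We have $dE\wedge df_1'\wedge\dots\wedge df_n'=0$. In this situation the de Rham--Saito
division lemma~\cite{saito} gives $dE=\sum\sigma_p\,df_p'$ with formal series $\sigma_p$. They are first integrals, and they
vanish at $0$ because the Hessians are independent. Hence
\[ \varphi_{F'}^{\sigma(z)}(z)=T(z). \]
This analytic equation has only one formal solution with $\sigma(0)=0$. Indeed, $\varphi_{F'}^b(z)-z$ is the product of an
invertible matrix and the vector $\sum b_pX_{f_p'}(z)$, and the $X_{f_p'}$ are generically independent. By Artin's
theorem~\cite{artin}, an analytic equation with a formal solution vanishing at $0$ also has a convergent one. So $\sigma$
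converges, and so does $E$. \qed

\begin{thebibliography}{99}

\bibitem{artin} M.~Artin, On the solutions of analytic equations,
\emph{Invent. Math.} 5 (1968).

\bibitem{bgk} A.~Bolsinov, L.~Guglielmi, E.~Kudryavtseva, Symplectic invariants
for parabolic orbits and cusp singularities of integrable systems,
\emph{Phil. Trans. R. Soc. A} 376 (2018).

\bibitem{bmmt} A.~Bolsinov, V.~Matveev, E.~Miranda, S.~Tabachnikov, Open problems,
questions, and challenges in finite-dimensional integrable systems,
\emph{Phil. Trans. R. Soc. A} 376 (2018), arXiv:1804.03737.

\bibitem{cdv} Y.~Colin de Verdi\`ere, Singular Lagrangian manifolds and
semiclassical analysis, \emph{Duke Math. J.} 116 (2003).

\bibitem{eliasson} L.~H.~Eliasson, \emph{Hamiltonian systems with Poisson commuting
integrals}, PhD thesis, Stockholm, 1984.

\bibitem{garay} M.~Garay, An isochore versal deformation theorem,
\emph{Topology} 43 (2004).

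\bibitem{gnr} A.~Gorsky, N.~Nekrasov, V.~Rubtsov, Hilbert schemes, separated
variables, and D-branes, \emph{Comm. Math. Phys.} 222 (2001).

\bibitem{hm} J.~Hubbard, H.~Masur, Quadratic differentials and foliations,
\emph{Acta Math.} 142 (1979).

\bibitem{hurtubise} J.~Hurtubise, Integrable systems and algebraic surfaces,
\emph{Duke Math. J.} 83 (1996).

\bibitem{ito} H.~Ito, Integrability of Hamiltonian systems and Birkhoff normal forms
in the simple resonance case, \emph{Math. Ann.} 292 (1992).

\bibitem{izosimov} A.~Izosimov, Singularities of integrable systems and algebraic
curves, arXiv:1509.08996.

\bibitem{kostov} V.~P.~Kostov, Versal deformations of differential forms of degree
$\alpha$ on the line, \emph{Funct. Anal. Appl.} 18 (1984).

\bibitem{kud} E.~Kudryavtseva, Hidden toric symmetry and structural stability of
singularities in integrable systems, arXiv:2008.01067.

\bibitem{kl} E.~Kudryavtseva, L.~Lerman, Integrable unfoldings of hyperbolic
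1:1-resonant system with homoclinics: a semi-global study, arXiv:2612.33057.

\bibitem{meer} J.-C.~van der Meer, \emph{The Hamiltonian Hopf bifurcation},
Lecture Notes in Math. 1160, Springer, 1985.

\bibitem{mumford} D.~Mumford, \emph{Tata lectures on theta II}, Birkh\"auser, 1984.

\bibitem{saito} K.~Saito, On a generalization of de Rham lemma,
\emph{Ann. Inst. Fourier} 26 (1976).

\bibitem{sklyanin} E.~Sklyanin, Separation of variables: new trends,
\emph{Progr. Theoret. Phys. Suppl.} 118 (1995).

\bibitem{vanhaecke} P.~Vanhaecke, \emph{Integrable systems in the realm of algebraic
geometry}, Lecture Notes in Math. 1638, Springer, 1996.

\bibitem{vey} J.~Vey, Sur certains syst\`emes dynamiques s\'eparables,
\emph{Amer. J. Math.} 100 (1978).

\bibitem{vw} S.~V\~u Ng\d{o}c, C.~Wacheux, Smooth normal forms for integrable
hamiltonian systems near a focus-focus singularity, \emph{Acta Math. Vietnam.}
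38 (2013), arXiv:1103.3282.

\bibitem{williamson} J.~Williamson, On the algebraic problem concerning the normal
forms of linear dynamical systems, \emph{Amer. J. Math.} 58 (1936).

\bibitem{zung} N.~T.~Zung, Convergence versus integrability in Birkhoff normal form,
\emph{Ann. of Math.} 161 (2005).

\end{thebibliography}
\end{document}
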